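\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{charac}{Simple characterization of the degrees}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{{\restriction}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Fraisse}{Fra\"{\i}ss\'{e}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[A short proof for structures with SDAP$^+$]{\Fraisse\ structures with SDAP$^+$:\\
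A short route to their big Ramsey structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulson, Dobrinen and Patel used forcing to show that a \Fraisse\ structure with
SDAP$^+$, in a finite language of arity at most two, has finite big Ramsey degrees
counted by similarity types of antichains, and admits a big Ramsey structure.
We give a short proof. The hypotheses imply that relations between incomparable
nodes of the coding tree can be chosen independently, and this reduces the upper
bound to Milliken's theorem for a tree of words.
For the labeled variant LSDAP$^+$, both the original definition and the original
formula need correction: the formula gives at most $4$ for a pair in $\bQ_\bQ$
whose degree is $6$. We prove the corrected statement as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Coulson, Dobrinen and Patel's
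work \cite{CDPI,CDPII} on the amalgamation property SDAP$^+$.
The subject starts from the following theorem.

\begin{thm}[Ramsey, \cite{Ramsey}]
If the $k$-element subsets of $\om$ are divided into finitely many classes, then one
class contains all $k$-element subsets of some infinite set.
\end{thm}

Let $\bK$ be a \Fraisse\ structure and $\bG$ a finite substructure.
The \emph{big Ramsey degree} $T(\bG,\bK)$ is the least $N$ such that every finite
coloring of the copies of $\bG$ takes at most $N$ values within some subcopy of $\bK$.
These numbers were determined for the rationals by Devlin \cite{Devlin}, for the Rado
graph and other unrestricted binary structures by Sauer \cite{Sauer} and Laflamme,
Sauer and Vuksanovic \cite{LSV}, and for densely partitioned rationals by Laflamme,
Nguyen Van Th\'e and Sauer \cite{LNS}.
In response to a question in \cite{KPT}, Zucker \cite{Zucker} introduced big Ramsey
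structures, which record all the degrees in one expansion.
The following theorem treats these examples together.

\begin{thm}\label{thm.main}
Let $\bK$ be a \Fraisse\ structure in a finite relational language of arity at most
two. Suppose that $\bK$ has SDAP$^+$ or LSDAP$^+$, witnessed by the diagonal coding
tree $\bT$.
\begin{enumerate}
\item $\bK$ has finite big Ramsey degrees and admits a big Ramsey structure in a
finite language. Consequently $\Aut(\bK)$ has a metrizable universal completion
flow, unique up to isomorphism.
\item Under SDAP$^+$, the similarity types of antichains of coding nodes in $\bT$
representing $\bG$ give a canonical partition, and $T(\bG,\bK)$ is their number.
\item Under LSDAP$^+$, the same is true of the diagrams of copies of $\bG$ in a
fixed subcopy $\bD$, independent of $\bG$. A diagram is a similarity type that also
records the levels at which the labels drop (Definition \ref{defn.diagram}).
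\end{enumerate}
\end{thm}

For SDAP$^+$ this is Theorem 1.3 of \cite{CDPII}, with the characterization in
Theorem 4.8 there. For LSDAP$^+$ it departs from \cite{CDPII} in two ways.
First, no tree satisfies the Labeled Extension Property exactly as printed, so that
case of the printed theorem is vacuous. We read the property as the labeled analogue
of the Extension Property, which is how it is used (Remark \ref{rem.LEP}).
Second, \cite{CDPII} asserts the formula in (2) for the labeled case too, and it is
false for the motivating example $\bQ_\bQ$ (Example \ref{ex.QQ}). Part (3) replaces
it. In general we obtain $\bD$ by minimization. For all the labeled examples of
\cite{CDPII}, Proposition \ref{prop.COE} lists the diagrams explicitly.

The original proof builds a space of diagonal coding trees, proves a Level Set Ramsey
Theorem for it by forcing, and then runs a fusion argument in that space.
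Ways to avoid forcing have appeared since. Cholak, Dobrinen and Towsner \cite{CDT}
give a Milliken-style proof on coding trees for the Henson graphs, and remark that it
adapts to give finite degrees under SDAP$^+$. Todor\v{c}evi\'c and Unger \cite{TU}
derive the pigeonhole principle for copies of the rationals from the
Halpern--L\"auchli theorem, and indicate how to treat the Rado graph.

Our proof needs no Ramsey theorem for coding trees. The new ingredient is in Lemmas
\ref{lem.realize}--\ref{lem.free}: the relations possible between two incomparable
cones depend only on their roots, their order and the label of their meet, and they
can be chosen independently. A structure defined on \emph{all} words over a finite
alphabet therefore embeds into $\bK$, and Milliken's classical theorem applies.
The appendix recalls a short proof of the case we use.
The proof of Theorem \ref{thm.main} uses no result of \cite{CDPI,CDPII}.

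The other ideas are known. Coding by words and enclosing finite sets in strong
subtrees is the method of Laver, Devlin and Sauer. The density argument in Theorem
\ref{thm.persistence} is a streamlined form of the one in \cite{LSV}, which
\cite{CDPII} also follows. The minimization in Theorem \ref{thm.minimal} is that of
Hubi\v{c}ka and Zucker \cite[Theorem 3.18]{HZ}, whose treatment of Milliken's method
is the closest to ours; see also Hu \cite{Hu}. That the first appearances of
equivalence classes must be recorded is familiar from Nguyen Van Th\'e's work on
ultrametric spaces \cite{NVT}. Upper bounds for $\bQ_\bQ$ due to Dobrinen, Howe,
Hubi\v{c}ka and Zucker are reported in \cite[Section 5]{CDPII}.

Without unary relations, our count takes the following form.

\begin{charac}
Suppose that $\bK$ has SDAP$^+$ and all its relations are binary. There is a set $R$
of quantifier-free $2$-types with the following property. The degree $T(\bG,\bK)$ is
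the number of ways, up to isomorphism, to make the vertices of $\bG$ the leaves of a
binary tree, ordered from left to right and with its $2|\bG|-1$ nodes linearly
ordered by height, so that:
\begin{enumerate}
\item if $a$ is to the left of $b$, then the type of $(a,b)$ is in $R$;
\item if the meet of $a$ and $b$ is higher than a leaf $d$, then $(d,a)$ and $(d,b)$
have the same type.
\end{enumerate}
\end{charac}

\section{Big Ramsey degrees and structures, and background on SDAP$^+$}

Throughout, $\bK$ is as in Theorem \ref{thm.main} and $\cK$ is its age.
A finite partition of the copies of $\bG$ is \emph{canonical} if every piece occurs
in every subcopy of $\bK$, and every finite coloring is constant on each piece within
some subcopy. An expansion $\bK^*$ is a \emph{big Ramsey structure} if, for each
$\bG\in\cK$, the embeddings of $\bG$ into $\bK$ pull $\bK^*$ back to exactly
$T(\bG,\bK)\cdot|\Aut(\bG)|<\infty$ expansions of $\bG$, all of which arise within
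every subcopy.

\begin{thm}[Zucker, \cite{Zucker}]\label{thm.Zucker}
The automorphism group of a \Fraisse\ structure admitting a big Ramsey structure has
a metrizable universal completion flow, unique up to isomorphism.
\end{thm}

Let $\Sigma$ be a finite alphabet. For $k\le\om$, let $\cE_k$ be the set of maps
$e:\Sigma^{<k}\to\Sigma^{<\om}$ such that $|e(u)|$ depends only on $|u|$, and
$e(u\sigma)$ extends $e(u)\sigma$ for each letter $\sigma$. Such maps are injective,
preserve lexicographic order, and satisfy $e(w)(|e(u)|)=w(|u|)$ whenever $|u|<|w|$.

\begin{thm}[Milliken, \cite{Milliken}]\label{thm.Milliken}
For $1\le k<\om$ and any finite coloring of $\cE_k$, there is $f\in\cE_\om$ such that
$\{f\circ e:e\in\cE_k\}$ is monochromatic.
\end{thm}

\subsection{The properties SDAP$^+$ and LSDAP$^+$}

We state the parts of the definitions in \cite[Section 2]{CDPII} that we need.
As there, relations have no loops. The \emph{sort} $\gamma(a)$ of a vertex lists the
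unary relations it satisfies. The \emph{link} $\lambda(a,b)$ of two distinct vertices
lists the binary relations satisfied by $(a,b)$ and by $(b,a)$. A link $r$
\emph{occurs between} $X$ and $Y$ if $\lambda(a,b)=r$ for some $a\in X$ and $b\in Y$.
Read inside $\bK$, SDAP gives disjoint amalgamation and the following.
\begin{itemize}
\item[(S)] Let $F$ be finite and $a,b\notin F$ distinct. The types of $a$ and $b$
over $F$ extend to types $p,p'$ over a finite $F'\supseteq F$ such that any extensions
of $p,p'$ to a common finite set have realizations with link $\lambda(a,b)$.
\end{itemize}

Enumerate $\bK$ as $v_0,v_1,\dots$, and put $|v_n|=n$. The nodes of length $n$ in the
tree $\bS$ are the quantifier-free $1$-types over $\{v_i:i<n\}$ of the remaining
vertices. The tree $\bU$ is defined likewise, ignoring unary relations. So $\bS$ has
one root for each sort, while in $\bU$ all sorts lie over one root. Both trees carry a
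lexicographic order $\prec$. The \emph{coding node} $c_a$ is the node of length $|a|$
realized by $a$.

A \emph{diagonal coding tree} is a subtree $\bT$ of $\bS$ or $\bU$, which we close
under initial segments, with designated coding nodes $c_a$ for
$a\in M=\{m_0,m_1,\dots\}$, listed by length. Put $M_n=\{m_i:i<n\}$, $h_0=0$ and
$h_{n+1}=|m_n|+1$. The requirements \cite[Definitions 2.11, 2.13, 2.14]{CDPII} are:
\begin{itemize}
\item[(T1)] $M$ is a copy of $\bK$. Every node has incomparable extensions, and every
splitting node has two immediate successors. The splitting and coding nodes have
pairwise distinct lengths, and no coding node splits.
\item[(T2)] Restriction to $M_n$ is a bijection from the nodes of $\bT$ of length
$h_n$ to the $1$-types over $M_n$ (ignoring unary relations in the case of $\bU$).
\item[(T3)] If $a,b,d\in M$ and $c_a\subsetneq c_b\subsetneq c_d$, then
$\lambda(a,b)=\lambda(b,d)$.
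\end{itemize}
We keep the convention of \cite[Convention 2.16 and the preceding paragraph]{CDPII}:
$\bU$ is used only if $\bS$ has no diagonal coding tree, and then every sort occurs
above every node of $\bT$. From now on nodes belong to $\bT$ and vertices to $M$.

The \emph{cone} of a node $s$ is $[s]=\{a\in M:s\sse c_a\}$. A \emph{cell} over a
finite $F\sse M$ is a class of $M\setminus F$ under the relation of having the same
root and the same links to $F$. Cells are infinite, by disjoint amalgamation.
By (T2), the cells over $M_n$ are exactly the cones of the nodes of length $h_n$.
So every cone contains a cell and every cell contains a cone.
We use homogeneity in this form:
\begin{itemize}
\item[(H)] Let $J\sse M$ be a copy of $\bK$. A finite partial injection from $M$ to
$J$ that preserves roots and links extends to any further vertex $x$, in infinitely
many ways. The image of $x$ may have any sort lying over the root of $x$.
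\end{itemize}
For $\bS$ this is immediate from disjoint amalgamation. For $\bU$, note in addition
that every cell contains every sort. Replacing one vertex at a time, we can therefore
change the sorts in a member of $\cK$ arbitrarily.

A finite \emph{subtree} is a finite set of nodes closed under meets and under
restriction to the lengths of its splitting and coding nodes. A \emph{similarity} is
a bijection of subtrees that preserves inclusion, meets, $\prec$, comparisons of
lengths, coding nodes and their sorts, and the link that each node prescribes to each
shorter coding node. Antichains are similar if the subtrees they generate are.
The structure $\bK$ has \emph{SDAP$^+$} if it has SDAP and a diagonal coding tree with
the Extension Property \cite[Definition 2.19]{CDPII}. We need only this case of it:
\begin{itemize}
\item[(EP)] Let two consecutive levels of a finite subtree $A$ contain incomparable
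splitting nodes $u$ and $v$, with $|u|<|v|$. Let $f$ be a similarity from the levels
of $A$ up to and including that of $u$ onto a subtree of $\bT$, with $f(u)$ splitting
in $\bT$. Then for each splitting node $v^*$ above $f(v\re|u|)$, the map $f$ extends
to a similarity from $A$ onto a subtree of $\bT$ with $f(v)=v^*$.
\end{itemize}

For \emph{LSDAP$^+$}, the Extension Property is replaced by a labeling $\psi$ of the
splitting nodes by finitely many natural numbers. Any other node inherits the label of
the longest splitting node below it. The conditions we use are:
\begin{itemize}
\item[(L1)] Labels do not increase along branches.
\item[(L2)] If $s$ is a splitting node and the label $j\le\psi(s)$ occurs over its
root, then there are arbitrarily long splitting nodes of label $j$ above $s$.
\item[(L3)] Every coding node extends a splitting node of label $0$.
\item[(L4)] (EP) holds whenever $f$ preserves labels and all nodes of $A$ on the level
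of $u$ have label $0$.
\end{itemize}
After renumbering, the labels over a root are $0,\dots,q-1$, where $q$ may depend on
the root. Under SDAP$^+$ we give every node label $0$ and put $q=1$.

\begin{rem}\label{rem.LEP}
Conditions (L1)--(L3) come from Definition 2.22 and the first half of Definition 2.25
in \cite{CDPII}. The second half of the latter concerns a labeled copy $B$ of the
first levels of $A$, and a splitting node $s^*$ with the position and label required
for the next level. It asks that the other nodes of $B$ extend to length $|s^*|$ with
all labels matching those in $A$. This cannot hold. Let $u_0$ be a splitting node of
positive label, and $s^*$ the shortest splitting node strictly above it. Let $A$ have
first level $B=\{u_0\}$. Let its second level consist of a long splitting node above
$s^*$ with label $\psi(s^*)$, and a node of label $0$ on the other side of $u_0$. The
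only node of length $|s^*|$ on that side has label $\psi(u_0)\ne0$.

Some repair is therefore needed. The printed definition also omits the final clause
of the Extension Property, that the new level extends to a copy of $A$, although it is
invoked for that conclusion after \cite[Definition 3.2]{CDPII}. Condition (L4) includes
this clause, but only in a special case where the obstruction above does not arise.
It holds in all the labeled examples of \cite{CDPII}. Our theorem covers every repair
that implies (L1)--(L4), and we make no claim about others.
\end{rem}

\section{Upper bounds for big Ramsey degrees}

\begin{defn}
The \emph{kind} of an ordered pair $(s,t)$ of incomparable nodes consists of their
roots, their order under $\prec$, and, if the roots agree, the label of $s\wedge t$.
A link is \emph{allowed} for a kind, or for a pair of that kind, if it occurs between
$[s]$ and $[t]$ for every pair $(s,t)$ of that kind.
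\end{defn}

Extending the two nodes does not change the kind.

\begin{lem}\label{lem.realize}
Let $s_1,\dots,s_n$ be pairwise incomparable, and let $r_{ij}$ be allowed for
$(s_i,s_j)$ whenever $i<j$. Then there are $a_i\in[s_i]$ with
$\lambda(a_i,a_j)=r_{ij}$. Each $a_i$ may have any sort lying over the root of $s_i$.
\end{lem}

\begin{proof}
Extend the nodes so that their cones are cells over one set $M_k$. Choose
$a_1\in[s_1]$ of the required sort. For $j>1$ the link $r_{1j}$ occurs between $[s_1]$
and $[s_j]$, so (H) gives $b_j\in[s_j]$ with $\lambda(a_1,b_j)=r_{1j}$ and
$|b_j|>|a_1|$. Every vertex in $[c_{b_j}]$ has this link to $a_1$. Continue with
$c_{b_2},\dots,c_{b_n}$.
\end{proof}

The next lemma is our only use of (S), (EP) and (L4).

\begin{lem}\label{lem.allowed}
For distinct $a,b\in M\setminus M_n$, the link $\lambda(a,b)$ is allowed for some
incomparable pair $s\supseteq c_a\re h_n$, $t\supseteq c_b\re h_n$.
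\end{lem}

\begin{proof}
Put $r=\lambda(a,b)$. Apply (S) in $M$ with $F=M_n$, and choose incomparable
$s\supseteq c_a\re h_n$ and $t\supseteq c_b\re h_n$ whose cones lie in the cells of
$p$ and $p'$. As cones contain cells, $r$ occurs between $[s']$ and $[t']$ for all
$s'\supseteq s$ and $t'\supseteq t$.

Let $(s^*,t^*)$ have the same kind as $(s,t)$. Extending, we may assume that all four
nodes have label $0$. Choose splitting nodes $u,v,u^*,v^*$ above $s,t,s^*,t^*$
respectively, with $|u|<|v|$ and $|u^*|<|v^*|$. Choose $x,x'$ on opposite sides of $u$
and $y,y'$ on opposite sides of $v$, with coding nodes longer than $v$ and with
$\lambda(x,y)=r$. Let $A$ be the subtree they generate. Its levels up to $u$ consist
of $u$, $v\re|u|$ and, if the roots agree, $s\wedge t$. Sending these to $u^*$,
$v^*\re|u^*|$ and $s^*\wedge t^*$ is a similarity preserving labels. By (EP) or (L4)
it extends to $A$. The images of $x$ and $y$ lie in $[s^*]$ and $[t^*]$ and have
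link $r$.
\end{proof}

\begin{lem}\label{lem.free}
Let $a,b\in M$.
\begin{enumerate}
\item All vertices strictly above $c_a$ have the same link $r_a$ from $a$. It is
allowed for one of the two kinds of label $0$ over the root of $a$.
\item If $c_a,c_b$ are incomparable, then $\lambda(a,b)$ is allowed for $(c_a,c_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=m_n$. Since $c_a$ does not split, the vertices strictly above it form one cell
$P$ over $M_{n+1}$. By (T3), two vertices of $P$ have link $r_a$. Apply Lemma
\ref{lem.allowed} to them over $M_{n+1}$. All labels above $c_a$ are $0$, so (1)
follows.

For (2), assume by symmetry that $|a|<|b|$, and put $r=\lambda(a,b)$. It suffices to
find $a'\in P$ with $\lambda(a',b)=r$, since Lemma \ref{lem.allowed} for $a',b$ over
$M_{n+1}$ then gives a pair of the same kind as $(c_a,c_b)$. Take $s,t$ from Lemma
\ref{lem.allowed} for $a,b$ over $M_n$. By (1), $r_a$ is allowed for some pair of
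extensions of $s$. Lemma \ref{lem.realize} gives $x,x'\in[s]$ and $y\in[t]$ with
\[
\lambda(x,x')=r_a,\qquad \lambda(x,y)=\lambda(x',y)=r.
\]
By (H), the map fixing $M_n$ and sending $x,y$ to $a,b$ extends to $x'$. Let $a'$ be
the image of $x'$.
\end{proof}

We now redraw $\bT$ as a forest whose leaves are the vertices of $M$. Old nodes keep
their lengths as \emph{heights}. For each $a\in M$, insert just below $c_a$ a splitting
node of label $0$ and height $|a|-\frac12$. One of its branches ends in the leaf $a$,
of height $|a|$. The other carries everything that was strictly above $c_a$. Put the
leaf on a side for which $r_a$ is allowed. Now $\prec$ linearly orders $M$, cones are
intervals, and every pair of leaves has a kind. Antichains of $\bT$ keep their meets
and their order. By Lemma \ref{lem.free} and the definition of nodes:
\begin{itemize}
\item[(D1)] For distinct leaves $a,b$, the link $\lambda(a,b)$ is allowed for $(a,b)$.
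\item[(D2)] If $a\wedge b$ is higher than the leaf $d$, then
$\lambda(d,a)=\lambda(d,b)$.
\end{itemize}

For $0<j<q$, let $u$ be the first splitting node with label less than $j$ on the path
to $a$. Mark the point of height $|u|-j/q$ on this path, and call it the $j$-th
\emph{drop} of $a$. Two leaves over the same root share their $j$-th drop if
$\psi(a\wedge b)<j$. Otherwise their $j$-th drops lie strictly above $a\wedge b$.
Under SDAP$^+$ there are no drops. The splitting nodes, drops and leaves have
distinct heights, which are ordered in type $\om$.

\begin{defn}\label{defn.diagram}
The \emph{diagram} of $F\sse M$ consists of the structure on $F$ and the forest formed
by the leaves in $F$, their meets and their $j$-th drops for each $j$, together with
$\prec$ and the order of heights. Diagrams are counted up to isomorphism. Tuples
$\bar a,\bar b$ have the same \emph{shape} if $a_i\mapsto b_i$ induces an isomorphism
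of their diagrams.
\end{defn}

There are finitely many shapes of $n$-tuples. The shape of a tuple is determined by
the shapes of the $4$-tuples drawn from it, because the forest can be recovered from
comparisons of heights. Under SDAP$^+$, two antichains of coding nodes have the same
diagram exactly when they are similar.

\begin{thm}[Upper Bounds]\label{thm.upper}
For every finite coloring $\chi$ of $M^n$, there is an embedding $g:M\to M$ such that
$\chi(g(\bar a))$ depends only on the shape of $\bar a$.
\end{thm}

\begin{proof}
\emph{Step 1: Coding by words.}
Let $\Sigma$ consist of the roots, the links and two letters $0,1$, linearly ordered
with $0<1$. Number the splitting nodes, drops and leaves $1,2,\dots$ by height. If the
leaf $a$ has number $p$, let $w_a$ be the word of length $p$ such that $w_a(0)$ is the
root of $a$ and, for $0<i<p$,
\[
w_a(i)=\begin{cases}
\lambda(d,a)&\text{if node $i$ is the leaf $d$,}\\
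1&\text{if the path to $a$ turns right at the splitting node $i$,}\\
0&\text{otherwise.}
\end{cases}
\]
By (D2), the first difference between $w_a$ and $w_b$ is at the number of $a\wedge b$,
or at $0$ if their roots differ. Put $w_a^0=w_a$. For $0<j<q$, put $w_a^j=w_a\re i$,
where $i$ is the number of the $j$-th drop of $a$.

\emph{Step 2: A structure on all words.}
Let $W$ be the set of all tuples $(\gamma,w^0,\dots,w^{q-1})$, where $\gamma$ is a
sort, $q$ is the number of labels over its root, and the $w^j$ are arbitrary words.
Order $W$ by root, then lexicographically by $w^{q-1},\dots,w^0$ in turn, and finally
by sort. Label a pair over the same root by the largest $j$ at which their words
differ, or by $0$ if there is none. Every pair in $W$ now has a kind.

Each finite subset of $W$ can be mapped to pairwise incomparable nodes of $\bT$,
preserving kinds. To see this, let $u_0$ be a splitting node of label $j>0$. By (L2),
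choose splitting nodes $u_0\sse u_1\sse\cdots$ of label $j$ and $s_i\supseteq u_i$ of
label $j-1$, with $|u_{i+1}|>|s_i|$. By (L1), the $s_i$ are pairwise incomparable and
their meets have label $j$. So, starting with $j=q-1$, we can group the tuples by
$w^j$, assign the groups in order to different nodes $s_i$, and continue above each
of these. Above a node of label $0$ any large enough antichain will do.

Make $W$ a structure as follows. The sort of a tuple is its first entry. Suppose that
$x=(\gamma,u^0,\dots)$ and $y=(\gamma',w^0,\dots)$, that $|u^0|<|w^0|$, and that the
letter $w^0(|u^0|)$ is a link allowed for $(x,y)$. Then this letter is $\lambda(x,y)$.
Give each remaining pair any allowed link; one exists by Lemma \ref{lem.free}.
By the preceding paragraph and Lemma \ref{lem.realize}, all finite substructures of $W$
belong to $\cK$. Hence there is an embedding $\pi:W\to M$. For $f\in\cE_\om$ put
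\[
g_f(a)=\pi\bigl(\gamma(a),f(w_a^0),\dots,f(w_a^{q-1})\bigr).
\]
Then $g_f:M\to M$ is an embedding. Indeed, if $\psi(a\wedge b)=j$, then $w_a^i=w_b^i$
for $i>j$, while $w_a^j$ and $w_b^j$ are distinct and ordered as $a$ and $b$ are. So
the tuples assigned to $a$ and $b$ have the kind of $(a,b)$. This also holds if the
roots differ. If $|a|<|b|$, then $f(w_b)(|f(w_a)|)=w_b(|w_a|)=\lambda(a,b)$, which is
allowed by (D1).

\emph{Step 3: Choosing $f$.}
Given $\bar a$, let $n_0=0$ and let $n_1<\dots<n_{k-1}$ be the numbers of the nodes in
its diagram. For $a$ in $\bar a$, delete all other positions from $w_a^j$ to get
$u_a^j\in\Sigma^{<k}$. The number $k$ and these shortened words depend only on the
shape $\tau$ of $\bar a$. Put $e(u_a^0\re i)=w_a\re n_i$ for $i\le|u_a^0|$. This is
well defined, since the first difference between two of the words $w_a$ is at a
retained position. On all other words define $e(u\sigma)=e(u)\sigma0\cdots0$, padded
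to length $n_{|u|+1}$. Then $e\in\cE_k$ and $e(u_a^j)=w_a^j$.

Color each $e'\in\cE_k$ by
\[
\chi_\tau(e')=\chi\Bigl(\bigl\langle
\pi\bigl(\gamma(a),e'(u_a^0),\dots,e'(u_a^{q-1})\bigr):a\text{ in }\bar a
\bigr\rangle\Bigr).
\]
This coloring depends only on $\tau$, and $\chi(g_f(\bar a))=\chi_\tau(f\circ e)$.
Applying Theorem \ref{thm.Milliken} once for each shape and composing, we get
$f\in\cE_\om$ such that every $\chi_\tau(f\circ e')$ is independent of $e'$.
Take $g=g_f$.
\end{proof}

\section{Exact big Ramsey degrees and big Ramsey structures}

We first show that under SDAP$^+$ every diagram persists. One lemma is needed to
control sorts in $\bU$.

\begin{lem}\label{lem.order}
Suppose that $\bK$ has SDAP$^+$ and that several sorts lie over one root. Then whether
$a\prec b$ depends only on $\lambda(a,b)$.
\end{lem}

\begin{proof}
Here $\bT\sse\bU$. Let $R$ be the set of links allowed for pairs $s\prec t$. Suppose
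that some $r\in R$ has its converse outside $R$. If $\lambda(a,b)\in R$, then Lemma
\ref{lem.realize} and (H) give $d$ with $\lambda(a,d)=\lambda(d,b)=r$, and (D1) forces
$a\prec d\prec b$. Thus $a\prec b$ if and only if $\lambda(a,b)\in R$.

Otherwise $R$ is the set of all links, and $|R|\ge2$ because $\bT$ splits. By Lemma
\ref{lem.realize}, every node of $\bS$ then has one successor for each link. So $\bS$
has a diagonal coding tree, contrary to the convention on $\bU$. To build one, pass
from length $h_n$ to $h_{n+1}$ as follows. Split the nodes, one splitting per level,
until each has $|R|$ extensions. Choose $m_n$ above an extension of the node
corresponding to the type of $v_n$ over $v_0,\dots,v_{n-1}$. Continue the $|R|$
extensions of each node with distinct links to $m_n$, always using one fixed link for
the successor of the coding node.
\end{proof}

Under SDAP$^+$, an \emph{abstract diagram} for $\bG\in\cK$ is a forest of binary trees,
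one for each root occurring in $\bG$, whose leaves are the vertices with that root. It
carries a left-right order, agreeing with $\prec$ on roots, and a linear order of
heights extending the forest order. It must satisfy (D1) and (D2). The diagram of
every finite subset of $M$ is of this form.

\begin{thm}[Persistence]\label{thm.persistence}
Suppose that $\bK$ has SDAP$^+$, and let $J\sse M$ be a copy of $\bK$. Every abstract
diagram, and also the diagram of $M$, is the diagram of a subset of $J$ whose coding
nodes form an antichain.
\end{thm}

\begin{proof}
A \emph{$J$-cell} is a cell over a finite subset of $J$. It meets $J$ in an infinite
set, by (H). A node $t$ is \emph{dense in} a $J$-cell $P$ if $[t]\cap J$ meets every
$J$-cell contained in $P$. It is \emph{large} if it is dense in some $J$-cell. Roots are
large. We need two facts.

(a) \emph{If $t$ is dense in $P$ and $Q\sse P$ is a $J$-cell, then $t$ has arbitrarily
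long large extensions $t'$ with $[t']\sse Q$.}
Take any $\ell>|t|$ beyond the parameters of $Q$. Shrink $Q$ to a $J$-cell $Q'$ omitting
all $a\in J$ with $|a|<\ell$. One of the finitely many extensions $t'$ of $t$ of length
$\ell$ is dense in a $J$-cell inside $Q'$. Otherwise we could shrink $Q'$ once for each
of them and miss $[t]\cap J$. Since $[t']$ meets $Q$, the choice of $\ell$ gives
$[t']\sse Q$.

(b) \emph{A large node has two incomparable large extensions.}
Let it be dense in $P$, a cell over $F\sse J$. By (T1) and (T2), some $x,y\in P$ have
different links to a third vertex $z$. By (H) we may take $z\in J$. Apply (a) to the
disjoint cells of $x$ and $y$ over $F\cup\{z\}$.

We copy the nodes of the diagram in order of height. Each of the finitely many branches
crossing the current height is represented by a large node, initially its root. These
nodes are pairwise incomparable and ordered as the branches are. All vertices in their
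cones have the required links to the vertices already chosen. Before each step, use (a)
to make them longer than all splitting and coding nodes already chosen.

At a splitting node, replace the representing node by two extensions from (b), in
their order under $\prec$. Their meet is the new splitting node.

At a leaf $d$, let $t_0$ represent its branch, and let $t_1,\dots,t_k$ represent the
others. Let $t_i$ be dense in $P_i$. Shrinking, we may assume that the $P_i$ are cells
over one finite $F\sse J$. Choose $a\in[t_0]\cap J\cap P_0$ with the sort of $d$. This
needs an argument only if several sorts lie over the root. In that case take
$x\prec y\prec z$ in this infinite set. By (H), some $a\in J$ of the required sort lies
in the cell of $y$ over $F\cup\{x,z\}$. Lemma \ref{lem.order} gives $x\prec a\prec z$,
so $a\in[t_0]$.

By (D2), the diagram prescribes a single link $r_i$ from $d$ to the leaves above branch
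$i\ge1$. By (D1) it is allowed for $(t_0,t_i)$, so by (a) it occurs between $P_0$ and
$P_i$. By (H), the set $Q_i=\{b\in P_i\setminus\{a\}:\lambda(a,b)=r_i\}$ is nonempty,
and so is a $J$-cell. Send $d$ to $a$, discard $t_0$, and use (a) to replace each other
$t_i$ by a large extension whose cone lies in $Q_i$.
\end{proof}

The next argument applies with or without labels.

\begin{thm}\label{thm.minimal}
Let $\bD\sse M$ be a copy of $\bK$ with as few shapes of $4$-tuples as possible. Then
every diagram occurring in $\bD$ occurs in every copy $J\sse\bD$ of $\bK$.
\end{thm}

\begin{proof}
Fix an isomorphism $\theta:M\to J$, and color $\bar a\in M^4$ by the shape of
$\theta(\bar a)$. Take $g$ from Theorem \ref{thm.upper}, and let $h:\bD\to J$ be the
restriction of $\theta g$. Then $h$ induces a map from the finite set of shapes of
$4$-tuples in $\bD$ to itself. By minimality this map is onto, so it is a permutation.
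Some positive power of $h$ therefore preserves the shapes of $4$-tuples, and hence all
diagrams. Its range lies in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Under LSDAP$^+$, take $\bD$ from Theorem \ref{thm.minimal}. Under SDAP$^+$, let $\bD$
be a copy of $\bK$ represented by an antichain, as given by Theorem
\ref{thm.persistence}. In both cases every finite diagram occurring in $\bD$ occurs in
all its subcopies. Identify $\bK$ with $\bD$, and let $N$ be the number of diagrams of
copies of $\bG$ in $\bD$. Under SDAP$^+$, Theorem \ref{thm.persistence} shows that $N$
counts both the abstract diagrams for $\bG$ and the similarity types of antichains in
$\bT$ representing $\bG$.

Coloring by diagrams gives $T(\bG,\bK)\ge N$. Conversely, let $\chi$ be a finite
coloring of the copies of $\bG$ in $\bD$. Pull it back along an isomorphism
$\theta:M\to\bD$ to the tuples enumerating copies of $\bG$, give the other tuples an
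extra color, and take $g$ from Theorem \ref{thm.upper}. The color of $\theta g[F]$
depends only on the diagram of $F$, so $\chi$ takes at most $N$ values in
$\theta g[\bD]$. Thus $T(\bG,\bK)=N$.

Apply this bound to the coloring that records both $\chi$ and the diagram. All $N$
diagrams occur in the resulting subcopy, so there $\chi$ is constant on each of them.
The partition is therefore canonical, which proves (2) and (3).

Finally, expand $\bD$ by one relation for each shape of $4$-tuples. Finite substructures
of the expansion are isomorphic exactly when they have the same diagram. They are
rigid, being linearly ordered by $\prec$. So each of the $N$ diagrams accounts for
exactly $|\Aut(\bG)|$ expansions of $\bG$, and all of them arise in every subcopy. This
is a big Ramsey structure, and Theorem \ref{thm.Zucker} completes (1).
\end{proof}

Under SDAP$^+$ the expansion amounts to adding $\prec$ and the relation comparing the
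lengths of two meets, as in \cite[Theorem 4.12]{CDPII}.

\section{Examples}

\begin{example}[The drops are necessary]\label{ex.QQ}
Let $\bQ_\bQ$ be $\bQ\times\bQ$, ordered lexicographically, with two vertices
equivalent when their first coordinates agree. Let $\bG$ be an inequivalent pair $a<b$.
The similarity type of an antichain representing $\bG$ is determined by which coding
node is shorter and which is on the left. So \cite[Theorems 4.8 and 5.12]{CDPII} would
give $T(\bG,\bQ_\bQ)\le4$.

Let $a_0$ and $b_0$ be the first vertices, in the enumeration, of the classes of $a$
and $b$. Color the pair by the way the enumeration interleaves $|a_0|\le|a|$ with
$|b_0|\le|b|$. There are six interleavings. Every subcopy meets infinitely many classes
in infinite sets. Choosing two such classes first and then late vertices in them gives
four interleavings; here the later class can be taken on either side of the earlier one.
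Choosing one vertex and then a class that first appears after it, on either side, gives
the other two. Hence $T(\bG,\bQ_\bQ)\ge6$.
\end{example}

The labeled examples in \cite[Theorem 5.12]{CDPII} are the generic linear orders with
convex equivalence relations $E_0\sse\dots\sse E_{n-1}$ and finitely many dense sorts.
In the trees constructed for them there, $\prec$ is the order of the structure. Label a
splitting node by the number of $E_i$ that fail across it. Then (L1)--(L3) hold, and
(L4) holds because each kind determines a single link.

\begin{prop}\label{prop.COE}
For these structures, $T(\bG,\bK)$ is the number of trees of the following form, each
counted with a linear order of heights extending the tree order. The leaves, from left
to right, are the vertices of $\bG$ in increasing order. For each $i$ and each
$E_i$-class of $\bG$ there is a node with one successor, lying below exactly the leaves
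in that class, and above the node of the enclosing $E_{i+1}$-class if $i<n-1$. Every
other non-leaf node has two successors. In particular, the degree in Example
\ref{ex.QQ} is $6$.
\end{prop}

\begin{proof}
Every diagram has this form, the nodes with one successor being the drops. It remains
to find each such tree in a given copy $J\sse M$. Call a node $t$ of $\bT$
\emph{$j$-large} if the splitting nodes extending it have labels at most $j$, and two
vertices of $[t]\cap J$ have a meet of label $j$. The root is $n$-large.

Let $t$ be $j$-large. Since $[t]\cap J$ is an interval of $J$, it contains infinitely
many vertices whose pairwise meets have label $j$. By the pigeonhole principle, $t$
has arbitrarily long $j$-large extensions. Applying this within two subintervals
separated by a vertex of $J$ gives two incomparable $j$-large extensions. If $j>0$,
then $[t]$ contains an $E_{j-1}$-class of $J$. The first splitting node with label less
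than $j$ below that class is a $(j-1)$-large proper extension of $t$. If $j=0$, then
$[t]\cap J$ contains every sort. These operations let us copy splitting nodes, drops and
leaves in order of height. The links are correct because the kinds are.
\end{proof}

\begin{example}[Ordered expansions]
The ordered Rado graph is listed as having SDAP$^+$ in \cite[Theorem 5.5]{CDPII}, but
it does not have that property. Among the vertices less than $m_0$, the neighbors and
the non-neighbors of $m_0$ would form two cones $[s]$ and $[t]$. Some vertex of $[s]$
is less than some vertex of $[t]$. By Lemma \ref{lem.free}, this would remain true for
all extensions of $s$ and $t$. But $[s]$ contains a cell lying entirely after a cell
contained in $[t]$.

In fact, similarity types are not canonical for this structure. In any copy $J$, the
argument for (a) in Theorem \ref{thm.persistence} gives three distinct nodes of $\bS$,
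of equal length, that are dense in $J$-cells spanning one interval. Choose edgeless
triples $x<y<z$ in $J$ from their respective cones, with $|x|<|y|<|z|$. These triples
are all similar. Yet $x,y,z$ can be placed in any three successive subintervals. So the
first vertex of $\bK$ between $x$ and $y$ can be enumerated either before or after the
first one between $y$ and $z$.

Part (1) of Theorem \ref{thm.main} does hold for the generic ordered expansion $\bK^<$
of any $\bK$ covered by the theorem. Regard a vertex of $\bK^<$ as a leaf both in the
forest for $\bK$ and in the forest for $\bQ$. Interleave the heights of the two forests,
and form diagrams and words in their union, writing $0$ at leaves of the other forest.
Give the tuples in $W$ one more word, for the $\bQ$-leaf. In defining kinds, use this
word only to break ties. Define $<$ on $W$ by comparing the extra words, breaking ties
arbitrarily. Then $W$ embeds into $\bK^<$, and the rest of the proofs of Theorems
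\ref{thm.upper} and \ref{thm.minimal}, and the deduction of (1), are unchanged.
\end{example}

\section{Concluding remarks and open problems}

In the labeled case, Theorem \ref{thm.minimal} produces $\bD$ without saying which
diagrams survive in it.

\begin{question}
For an arbitrary tree satisfying (L1)--(L4), how are the diagrams occurring in $\bD$
determined by the sets of allowed links?
\end{question}

The Extension Property enters our proof only through Lemma \ref{lem.allowed}, and the
ordered Rado graph shows that it is not necessary for part (1).

\begin{question}
Does SDAP alone, in a finite language of arity at most two, imply the existence of a
big Ramsey structure?
\end{question}

\appendix
\section{Milliken's theorem for words}

For completeness we recall a known proof of Theorem \ref{thm.Milliken}. It obtains the
Halpern--L\"auchli theorem \cite{HL} for words from the Carlson--Simpson lemma
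\cite{CS}, proved with idempotent ultrafilters as in \cite{BBH,HM}.

\emph{Pigeonhole.}
Let $I$ be finite, and finitely color the $I$-tuples of words of equal length. We find
$f_i\in\cE_\om$, $i\in I$, with common lengths, such that the tuples
$(f_i(u_i))_{i\in I}$ with all $|u_i|$ equal have one color.

View the tuples as elements of $S=A^{<\om}$, where $A=\Sigma^I$, and put
$V=(A\cup\{x\})^{<\om}$. Ultrafilters on $V$ are multiplied by the rule that
$X\in pp'$ if $\{u:u^{-1}X\in p'\}\in p$, where $u^{-1}X=\{w:uw\in X\}$. Take $p_0$ in
a minimal closed left ideal $L$ of $\beta S$. By the Ellis--Numakura lemma, the compact
right topological semigroup $x(\beta V)p_0$ contains an idempotent $p$. Substituting
$a\in A$ for $x$ gives idempotents $p_a\in L$. Minimality gives $(\beta S)p_b=L$, so
$p_ap_b=p_a$ for all $a,b\in A$. Fix a color class $X$ belonging to some $p_a$, and let
\[
Y=\{u\in X: u^{-1}X\in p_b\text{ for all }b\in A\}.
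\]
The identities $p_ap_b=p_a$ show that $Y\ne\emptyset$, and that $u^{-1}Y\in p_a$ for
all $u\in Y$ and $a\in A$. We can thus choose $u\in Y$ and then, recursively, words
$w_0,w_1,\ldots\in V$ beginning with $x$, such that every word
$uw_0(a_0)\cdots w_{n-1}(a_{n-1})$ lies in $Y$. Its $i$-th coordinate depends only on
$a_0(i)\cdots a_{n-1}(i)$, and this dependence defines $f_i$.

\emph{Induction.}
The case $k=1$ is the pigeonhole with $|I|=1$. Given a coloring of $\cE_{k+1}$, we
choose $g_0,g_1,\ldots\in\cE_\om$, with $g_n$ the identity on $\Sigma^{\le n}$. There
are finitely many $d\in\cE_k$ whose top level has length $n$. A tuple
$(w_t)_{t\in\Sigma^{n+1}}$ of words of equal length extends each such $d$ to an
$e\in\cE_{k+1}$, by $e(u\sigma)=tw_t$ for $|u|=k-1$ and $t=d(u)\sigma$. Color the tuple
by the list of colors of the maps $g_0\cdots g_{n-1}e$. Take $(f_t)$ from the
pigeonhole, and put $g_n(tw)=tf_t(w)$.

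The maps $g_0\cdots g_n$ stabilize pointwise to some $g\in\cE_\om$. The color of $ge$
depends only on $d=e\re\Sigma^{<k}$, because the maps chosen after the stage that treats
$d$ carry extensions of $d$ to extensions of $d$. The induction hypothesis gives $f$ for
the resulting coloring of $\cE_k$, and $gf$ is as required. \qed

\end{document}
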